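\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rh}{\widehat{\mathcal{R}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fid}{\operatorname{F}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Haag duality up to finite index\\ for gapped ground states in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that in a gapped two-dimensional spin system Haag duality can fail only by a finite amount. For every cone $\Lambda$, the algebra $\R_\Lambda$ is a subfactor of finite index in $\R_{\Lambda^c}'$, with a bound that is independent of the cone. No symmetry or solvability is assumed. The result holds for every thermodynamic limit of unique, uniformly gapped ground states, and more generally for every gapped ground state that obeys two entropy bounds on squares. We deduce that approximate Haag duality holds almost surely in any statistically homogeneous family of such states, and that the distal split property holds even when Haag duality fails.
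\end{abstract}

\section{Introduction}
The operator algebraic theory of anyons starts from the von Neumann algebras $\R_\Lambda$ generated, in the ground state representation, by the observables in a cone $\Lambda$. Two of its basic tools are Haag duality, $\R_\Lambda=\R_{\Lambda^c}'$, and the distal split property. Naaijkens established both for the toric code and remarked that no general condition implying Haag duality was known~\cite{N12}. Duality has since been proved for abelian quantum doubles~\cite{FN}, for string-net and related models~\cite{OPR,NPW}, and under the entanglement bootstrap axioms~\cite{KO}. Ogata introduced an approximate version, which is stable within a phase and suffices to make the superselection sectors a braided tensor category~\cite{O22}.

The natural candidate for a general condition is the spectral gap, but it is not sufficient. The cluster state violates Haag duality for certain cones~\cite{AHD}, and a gapped ground state containing a single non-abelian anyon violates even the approximate version~\cite{WW}. This leaves the question of what the gap does imply.

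Our answer is that Haag duality holds \emph{up to finite index}. There is a constant $C$ such that for every cone $\Lambda$ there is a normal conditional expectation $E_\Lambda:\R_{\Lambda^c}'\to\R_\Lambda$ with
\[
E_\Lambda(x)\ge C^{-1}x\qquad\text{for all } x\ge0
\]
(Theorem~\ref{thm:index}). The cone does not have to be widened, and finite unions of cones are covered as well. The Hamiltonian may be frustrated and inhomogeneous, so that it can contain anyons, domain walls and other defects.

This has two consequences. The first is that an obstruction of finite index cannot be spread homogeneously over the plane. Approximate Haag duality therefore holds almost surely whenever the law of the ground state is translation invariant, as it is for periodic, quasi-periodic and stationary random systems (Theorem~\ref{thm:ahd}). The second is the distal split property in its original form, with a Type~I factor between the algebras of two nested cones (Theorem~\ref{thm:split}). This one needs no homogeneity.

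Apart from the gap we use two bounds on the entropy of squares: an area law, and sublinear mutual information across a sublinear collar. Both were recently proved for unique gapped ground states of finite planar systems~\cite{OAI}, so our theorems hold unconditionally for all limits of such states. For a gapped ground state that is given only in infinite volume the two bounds remain a hypothesis, which we do not derive here.

The main step of the proof is to show that two regions which touch only at finitely many points have bounded mutual information, whatever their size. It follows that a conditional mutual information, of the kind used to define topological entanglement entropy~\cite{KP,LW}, is bounded at all scales. We then obtain $E_\Lambda$ as the normal part of a limit of recovery maps.

Several ideas come from earlier work. Liu and van Luijk characterized exact Haag duality by the vanishing of this conditional mutual information~\cite{LvL}. The index for two cones was introduced in~\cite{N13}, and related to entropies for abelian quantum doubles in~\cite{FNO}. Lemma~\ref{lem:tile} uses a tiling in the manner of~\cite{BPT}, and Lemma~\ref{lem:amp} is a variant of the amplification step of~\cite{OAI}. The closest precedent for Theorem~\ref{thm:touch} is the argument of Cheng and Li~\cite{CL}, who bound the logical information in a cell of a checkerboard by restoring its corners in stages.

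Section~\ref{sec:setting} fixes the setting. The bound on the mutual information is proved in Section~\ref{sec:touch}, and the main theorem in Section~\ref{sec:index}. The last two sections treat approximate Haag duality and the distal split property.

\section{The setting}\label{sec:setting}
Each site of $\mathbb{Z}^2$ carries a copy of $M_q(\mathbb{C})$. We write $\alg{A}$ for the quasi-local algebra and $\alg{A}(X)$ for the observables localized in $X$. Distances are measured in the maximum norm, and $X^{+w}$ is the set of sites within distance $w$ of $X$. The interaction consists of self-adjoint terms $\Phi(Z)\in\alg{A}(Z)$ of norm at most $J$, which vanish if the diameter of $Z$ exceeds $R$.

\begin{definition}
A ground state $\omega$, with GNS triple $(\pi,\mc{H},\Omega)$ and GNS Hamiltonian $H$, is \emph{gapped} if $H\ge\Delta(1-|\Omega\rangle\langle\Omega|)$ for some $\Delta>0$.
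\end{definition}

Such a state is pure, because $e^{itH}\in\pi(\alg{A})''$~\cite[Prop.~5.3.19]{BR}. We omit $\pi$ from the notation and set
\[
\R_X=\alg{A}(X)'',\qquad \Rh_X=\alg{A}(X^c)'.
\]
Then $\R_X\subset\Rh_X$ and $\R_X'\cap\Rh_X=\mathbb{C}$. In particular both algebras are factors.

If $X$ is finite, then $\mc{H}=\mc{H}_X\otimes\mc{H}_{X^c}$ with $\R_{X^c}=\alg{B}(\mc{H}_{X^c})$, and $\Omega$ has finite Schmidt rank. Hence the density matrix $\rho_X$ and its entropy $S(X)=S(X^c)$ are defined for finite and cofinite sets, and they obey the usual inequalities for a pure state in finite dimensions. We denote disjoint unions by juxtaposition and put
\[
S(X|Y)=S(XY)-S(Y),\qquad I(X:Y|Z)=S(X|Z)-S(X|YZ).
\]
The mutual information $I(X:Y)$ is the case $Z=\emptyset$. For arbitrary disjoint sets it is defined as the supremum over finite subsets. If $X$ is finite and $Y$ cofinite the two definitions agree, by martingale convergence of the relative entropy~\cite{OP}. The fidelity is $\Fid(\rho,\sigma)=\norm{\sqrt\rho\sqrt\sigma}_1$. Since the R\'enyi divergence of order $1/2$ is at most the relative entropy,
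\begin{equation}\label{eq:fid}
\Fid(\rho_{XY},\rho_X\otimes\rho_Y)\ge\tr\bigl(\sqrt{\rho_{XY}}\sqrt{\rho_X\otimes\rho_Y}\bigr)\ge e^{-I(X:Y)/2}.
\end{equation}

\begin{definition}
A gapped ground state is \emph{regular} if there are a constant $C_0$ and a non-decreasing function $\eta:\mathbb{N}\to\mathbb{N}$, with $\eta(r)/r\to0$, such that every square $Q$ of side $r$ satisfies
\begin{equation}\label{eq:reg}
S(Q)\le C_0r,\qquad I\bigl(Q:(Q^{+\eta(r)})^c\bigr)\le\eta(r).
\end{equation}
\end{definition}

Our source of regular states is the following result. It consists of Theorem~1.1 of~\cite{OAI} and the collar estimate of that paper (see step~3 in its \S1.4), where the latter is applied with the whole domain as the region and a single square as the target.

\begin{theorem}[\cite{OAI}]\label{thm:oai}
Given $q,R,J,\Delta$, there are $C,\varepsilon>0$ with the following property. If a Hamiltonian with these parameters on a finite box $V$ has a unique ground state and a gap of at least $\Delta$, then in this state every square $Q\subset V$ of side $r$ satisfies
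\[
S(Q)\le Cr,\qquad I\bigl(Q:V\setminus Q^{+Cr^{1-\varepsilon}}\bigr)\le Cr^{1-\varepsilon}.
\]
\end{theorem}

Consider such Hamiltonians, with arbitrary boundary terms, on boxes increasing to $\mathbb{Z}^2$. \emph{Every weak-$*$ limit of their ground states is a regular gapped ground state.} Indeed, the interactions converge along a subsequence. The gap is expressed by the inequality $\omega(a^*[H,a])\ge\Delta(\omega(a^*a)-|\omega(a)|^2)$ for local $a$, and the mutual information across a collar of width $w$ equals $S(Q)+S(Q^{+w})-S(Q^{+w}\setminus Q)$. All conditions are thus local, and they pass to the limit.

The quantities in~\eqref{eq:reg} are non-negative and additive under stacking. A gapped ground state $\omega$ is therefore regular as soon as some $\omega\otimes\omega'$ is. This covers limits of unique, uniformly gapped ground states on tori, or on spheres made of two squares. One folds the surface onto a box, and the sheets decouple in the limit by exponential clustering~\cite{HK,NS}. So $\omega$ need not admit a gapped boundary.

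Gapped frustration-free ground states of commuting projector Hamiltonians are regular too. For these, the local ground state projections that meet $Q$ map $a\Omega$ to $\omega(a)\Omega$ for all $a\in\alg{A}(Q)$. Hence $I(Q:(Q^{+R})^c)=0$, which in turn gives $S(Q)\le S(Q^{+R}\setminus Q)$.

A \emph{cone} $\Lambda$ is an open sector of the plane with opening angle in $(0,2\pi)$, identified with the sites it contains. The cone $\Lambda_\varepsilon$ has the same apex and axis, and an opening angle that is larger by $2\varepsilon$. We can treat somewhat more general regions at no extra cost.

\begin{definition}
Let $m,b\ge1$. A set $\Lambda\subset\mathbb{Z}^2$ is \emph{conical of type $(m,b)$} if there are $m$ rays with a common origin such that any two neighbouring sites, one in $\Lambda$ and one in $\Lambda^c$, lie within distance $b$ of these rays.
\end{definition}

Every cone is of type $(2,1)$. Complements and finite unions of conical sets are conical.

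From now on $\omega$ is a regular gapped ground state. Constants may depend on $q,R,J,\Delta,C_0$ and $\eta$, and any further dependence will be indicated. For the limit states above they depend on $q,R,J,\Delta$ alone.

\section{Regions that touch at points}\label{sec:touch}
Let $\mc{P}\subset\mathbb{R}^2$ be a set of $n\ge1$ points, put $h(z)=d(z,\mc{P})$, and let $0<\kappa\le1$.

\begin{definition}
Disjoint sets $X,Y\subset\mathbb{Z}^2$ are \emph{$\kappa$-separated away from $\mc{P}$} if $d(x,y)\ge\kappa\min\{h(x),h(y)\}$ for all $x\in X$ and $y\in Y$.
\end{definition}

\begin{theorem}\label{thm:touch}
There is a constant $C(\kappa,n)$ such that $I(X:Y)\le C(\kappa,n)$ whenever $X$ and $Y$ are $\kappa$-separated away from a set of $n$ points.
\end{theorem}

The proof works inwards from infinity, one length scale at a time. The first lemma shows that including the sites at distance of order $r$ from $\mc{P}$ raises the mutual information by $o(r)$ at most. The second uses the gap to remove this increase, at the price of shrinking the regions a little.

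\begin{lemma}\label{lem:tile}
Let $\ell$ be even with $4\eta(\ell)\le\ell$. If $X,Y,G$ are finite and $X^{+2\ell}\cap Y=\emptyset$, then
\[
I(X:Y)\le I(X^{+2\ell}\setminus G:Y)+C\,|G^{+2\ell}|\,\ell^{-2}\,\eta(\ell).
\]
\end{lemma}
\begin{proof}
Put $w=\eta(\ell)$. For a square $K$ of side $\ell$, call the concentric square $K^\circ$ of side $\ell-2w$ its core, and $K\setminus K^\circ$ its margin. By~\eqref{eq:reg}, $I(K^\circ:K^c)\le w$. Let $Z$ be finite and disjoint from $Y$. Removing a subset $V$ from $Z$ lowers $I(Z:Y)$ by $I(V:Y|Z\setminus V)$. We bound this loss in three cases.
\begin{enumerate}[(a)]
\item If $K\subset Z$ and $V=K^\circ$, the loss is at most $S(K^\circ|K\setminus K^\circ)+S(K^\circ)=I(K^\circ:K^c)\le w$.
\item If $V$ is a square of side $w$, it is at most $2S(V)\le2C_0w$.
\item If $K\cap Y=\emptyset$ and $V=Z\cap K$ lies in $K^\circ$, it is at most $I(V:Y(Z\setminus V))\le I(K^\circ:K^c)\le w$.
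\end{enumerate}

Take two tilings of $\mathbb{Z}^2$ by squares of side $\ell$, the second being the first shifted by $(\ell/2,\ell/2)$. Start with the union $Z$ of all tiles of the first tiling that meet $X$, so that $I(X:Y)\le I(Z:Y)$. Using~(a), remove the cores of those of its tiles that meet $G^{+\ell}$.

Now let $K'$ be a tile of the second tiling that meets both $G$ and $Z$. It lies in $X^{+2\ell}$, so it misses $Y$. What is left of $Z$ inside $K'$ is the intersection of $K'$ with the margins of at most four tiles of the first tiling. Each of these margins meets the margin of $K'$ in two squares of side $w$. Remove these squares using~(b), and then the rest of $Z\cap K'$ using~(c).

When this has been done for all such $K'$, the remaining set lies in $X^{+2\ell}\setminus G$. Every tile we used lies in $G^{+2\ell}$ and caused a loss of at most $(16C_0+1)w$.
\end{proof}

\begin{lemma}\label{lem:amp}
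There are $C,c>0$ with the following property. Let $X,Y$ be finite and disjoint, let $X'\subset X$ and $Y'\subset Y$, and put
\[
\Sigma=\sum_{x\in X'}e^{-d(x,X^c)}+\sum_{y\in Y'}e^{-d(y,Y^c)}.
\]
Then $\norm{\rho_{X'Y'}-\rho_{X'}\otimes\rho_{Y'}}_1\le Ce^{2I(X:Y)}\,\Sigma^{c}$.
\end{lemma}
\begin{proof}
We may assume that $\Sigma=e^{-t}$ with $0<t<\infty$. Take two uncoupled copies of the system, with ground state vector $\Psi=\Omega\otimes\Omega$, Hamiltonian $H_2$ and dynamics $\tau_s$. The gap is still at least $\Delta$. Let $\sigma$ be the unitary that swaps the two copies of $X$.

Write $\rho=\rho_{XY}$. On the two copies of $XY$, the vectors $\Psi$ and $\sigma\Psi$ have density matrices $\rho^{\otimes2}$ and $\sigma\rho^{\otimes2}\sigma$. Their fidelity is at least
\[
\tr\bigl(\sqrt\rho^{\,\otimes2}\,\sigma\sqrt\rho^{\,\otimes2}\sigma\bigr)=\sum_i\mu_i^4,
\]
where the $\mu_i$ are the operator Schmidt coefficients of $\sqrt\rho$ between $X$ and $Y$. By~\eqref{eq:fid} the largest of them is at least $e^{-I(X:Y)/2}$. Uhlmann's theorem therefore gives a unitary $U$, commuting with both copies of $\alg{A}(XY)$, such that $T=U\sigma$ satisfies
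\[
\theta:=(\Psi,T\Psi)\ge e^{-2I(X:Y)}.
\]

Let $\tau^0_s$ be the dynamics of the two copies generated by the terms with $Z\subset X$ or $Z\subset Y$. Every omitted term is at distance at least $d(x,X^c)-R$ from $x\in X'$, and likewise for $Y'$. By Duhamel's formula and the Lieb--Robinson bound~\cite{HK,NS}, there is $v>0$ such that
\begin{equation}\label{eq:lr}
\norm{\tau_s(W)-\tau_s^0(W)}\le Ce^{v|s|}\,\Sigma
\end{equation}
for every contraction $W$ on the two copies of $X'Y'$. Put $W^\sigma=\sigma W\sigma$, which is another such contraction. Conjugation by $\sigma$ commutes with $\tau^0_s$, and $U$ commutes with $\tau^0_s(W^\sigma)$. Hence $T\tau^0_s(W)=\tau^0_s(W^\sigma)T$. With $T_s=e^{isH_2}Te^{-isH_2}$, equation~\eqref{eq:lr} gives
\[
\norm{T_sW-W^\sigma T_s}\le2Ce^{v|s|-t}.
\]

Let $\overline T$ be the average of $T_s$ over a centred Gaussian of variance $\lambda=t/2v$. Treating $|s|\le\lambda$ and $|s|>\lambda$ separately, we find
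\[
\norm{\overline TW-W^\sigma\overline T}\le2Ce^{-t/2}+4e^{-\lambda/2}.
\]
Moreover $\overline T\Psi=e^{-\lambda H_2^2/2}T\Psi$, and similarly for the adjoint. By the gap, both $\overline T\Psi$ and $\overline T^*\Psi$ are within $e^{-\lambda\Delta^2/2}$ of $\theta\Psi$. Taking the expectation in $\Psi$ thus yields
\[
\theta\,\bigl|(\Psi,W\Psi)-(\Psi,W^\sigma\Psi)\bigr|\le C'e^{-ct}.
\]
If $W$ acts on the first copy only, the two expectation values are those of $W$ in $\rho_{X'Y'}$ and in $\rho_{X'}\otimes\rho_{Y'}$. The claim follows on taking the supremum over $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:touch}]
We may assume that $X$ and $Y$ are finite and non-empty. Put $\varepsilon=\kappa/40$. For $r>0$ define three increasing sets of sites,
\begin{align*}
X_r&=\{z: h(z)>r,\ \ d(z,X)\le\varepsilon\sqrt{r\,h(z)}\},\\
X_r^{(1)}&=\{z: h(z)>r/2,\ \ d(z,X)\le2\varepsilon\sqrt{r\,h(z)}\},\\
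X_r^{(2)}&=\{z: h(z)>r/4,\ \ d(z,X)\le4\varepsilon\sqrt{r\,h(z)}\},
\end{align*}
and in the same way for $Y$. With $G=\{z:h(z)\le16r\}$ we have $X^{(2)}_r\setminus G=X_{16r}$.

We need three geometric facts. If $z\in X_r^{(2)}$, there is $x\in X$ with $d(z,x)\le\kappa h(z)/5$, and hence $h(x)\ge4h(z)/5$. It follows that $X_r^{(2)}$ is finite, and empty for large $r$. If $z$ were also in $Y^{(2)}_r$, the corresponding points $x,y$ would satisfy $d(x,y)\le2\kappa h(z)/5$, contrary to the separation. So
\begin{equation}\label{eq:g1}
X_r^{(2)}\cap Y_r^{(2)}=\emptyset.
\end{equation}
Next, $h$ is $1$-Lipschitz, and $g(z)=d(z,X)-2\varepsilon\sqrt{r\,h(z)}$ is $2$-Lipschitz on $\{h>r/4\}$. Within distance $\varepsilon r/2$ of $X_r^{(1)}$ we therefore have $h>r/4$ and $g\le\varepsilon r\le2\varepsilon\sqrt{rh}$. This means that
\begin{equation}\label{eq:g2}
(X_r^{(1)})^{+\varepsilon r/2}\subset X_r^{(2)}.
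\end{equation}
Finally, $g\le-\varepsilon\sqrt{rh}$ on $X_r$, and the same Lipschitz bounds give
\begin{equation}\label{eq:g3}
d\bigl(z,(X_r^{(1)})^c\bigr)\ge\tfrac{\varepsilon}{2}\sqrt{r\,h(z)}\qquad(z\in X_r).
\end{equation}

Write $I_r=I(X_r:Y_r)$. We claim that there is $r_0=r_0(\kappa,n)\ge2$ such that, for $r\ge r_0$,
\begin{equation}\label{eq:step}
I_{16r}\le1\quad\Longrightarrow\quad I_r\le I_{16r}+1/r.
\end{equation}
All estimates in the proof of this claim are uniform in $X$, $Y$ and the positions of the $n$ points.

Let $\ell$ be the largest even integer not exceeding $\varepsilon r/4$. Then $|G^{+2\ell}|\,\ell^{-2}$ is bounded in terms of $\kappa$ and $n$. By~\eqref{eq:g1} and~\eqref{eq:g2} we can apply Lemma~\ref{lem:tile} to each of the two regions in turn, and obtain
\[
I(X_r^{(1)}:Y_r^{(1)})\le I_{16r}+o(r)=o(r).
\]
Apply Lemma~\ref{lem:amp} to this pair, with the subsets $X_r$ and $Y_r$. By~\eqref{eq:g3},
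\[
\Sigma\le\sum_{z:\,h(z)>r}e^{-\varepsilon\sqrt{r\,h(z)}/2}\le e^{-\varepsilon r/3}
\]
for large $r$. Hence $\rho_{X_rY_r}$ is within $e^{-c\varepsilon r/4}$ of $\rho_{X_r}\otimes\rho_{Y_r}$ in trace norm, again for large $r$.

Put $Z=X_rY_r$. The difference $I_r-I(X_r\setminus G:Y_r\setminus G)$ is the value of $S(Z\cap G\,|\,Z\setminus G)$ in $\rho_{X_r}\otimes\rho_{Y_r}$ minus its value in $\rho_{X_rY_r}$. By the Alicki--Fannes inequality~\cite{W}, these values differ by at most $C\sqrt\delta\,(1+|G|\log q)$ for states at distance $\delta$. This is less than $1/r$ for large $r$. Since $X_r\setminus G\subset X_{16r}$, and likewise for $Y$, we have proved~\eqref{eq:step}.

Now $I_r=0$ when $r$ is large enough. Downward induction over $r=16^kr_0$ gives $I_{r_0}\le\sum_{k\ge0}16^{-k}/r_0\le1$. The sites of $X$ and $Y$ that are not in $X_{r_0}$ and $Y_{r_0}$ satisfy $h\le r_0$, and each contributes at most $2\log q$. Thus $I(X:Y)\le1+2n(2r_0+1)^2\log q$.
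\end{proof}

\section{Haag duality up to finite index}\label{sec:index}
An inclusion of factors has \emph{finite index} if there is a normal conditional expectation $E$ onto the smaller factor such that $E(x)\ge C^{-1}x$ for all positive $x$. For irreducible inclusions the least such $C$ is the Jones--Kosaki index~\cite{PP,K}. The following is our main result.

\begin{theorem}\label{thm:index}
Let $\omega$ be a regular gapped ground state and let $\Lambda$ be conical of type $(m,b)$. Then there is a normal conditional expectation $E_\Lambda:\R_{\Lambda^c}'\to\R_\Lambda$ such that
\[
E_\Lambda(x)\ge C(m,b)^{-1}\,x\qquad\text{for all positive }x\in\R_{\Lambda^c}'.
\]
In particular, the index of $\R_\Lambda\subset\R_{\Lambda^c}'$ is bounded uniformly over all cones.
\end{theorem}

We first bound an entropy. The idea is that, by Theorem~\ref{thm:touch}, the entropy of a region splits into contributions from pieces of its boundary, with a bounded error coming from the points where the pieces meet. In the combination below these contributions cancel. Write $|z|$ for the distance from $z$ to the common origin of the rays of $\Lambda$.

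\begin{lemma}\label{lem:cmi}
Let $\Lambda$ be conical of type $(m,b)$ and let $r>0$. Put $A=\{|z|\le r\}$ and $D=\{|z|>2r\}$, and let $B$ and $B'$ be the parts of $\{r<|z|\le2r\}$ in $\Lambda$ and $\Lambda^c$, respectively. Then $I(A:D|B)\le\gamma$, where $\gamma=\gamma(m,b)$ does not depend on $r$.
\end{lemma}
\begin{proof}
Let $e_1\subset\mathbb{R}^2$ be the curve $|z|=r$. Let $e_2$ be the curve $|z|=2r$ together with the closed segments of the rays between the two curves. Take $\mc{P}=e_1\cap e_2$, which has at most $m$ points. We claim that for every $z$,
\begin{equation}\label{eq:transv}
u:=\max\{d(z,e_1),d(z,e_2)\}\ge h(z)/5.
\end{equation}
Indeed, a point $y\in e_2$ nearest to $z$ has $|y|\le r+2u$. If $y$ lies on a ray, it is within $2u$ of $\mc{P}$, so $h(z)\le3u$. Otherwise $r\le2u$, and $h(z)\le u+2r\le5u$.

Define the finite sets
\[
L_i=\{z\in\mathbb{Z}^2:d(z,e_i)<h(z)/10\},\qquad L=L_1\cup L_2.
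\]
If $x\in L_1$ and $y\in L_2$, then~\eqref{eq:transv} gives $h(x)/5\le d(x,e_2)\le d(x,y)+h(y)/10$, and so $d(x,y)\ge h(x)/11>0$. Thus $L_1$ and $L_2$ are separated away from $\mc{P}$. We also have
\begin{equation}\label{eq:miss}
L_1\cap D=\emptyset,\qquad L_2\cap A=\emptyset.
\end{equation}
The first holds because $h(z)\le d(z,e_1)+2r$. The second follows from~\eqref{eq:transv}, since $d(z,e_2)\ge d(z,e_1)$ on $A$.

Let $X$ be one of the sets $B$, $B'$, $AB$, $AB'$. Neighbouring sites on opposite sides of the boundary of $X$ lie within $2b$ of $e_1\cup e_2$. So if $x\notin L$, and exactly one of $x,y$ belongs to $X$, then $d(x,y)\ge h(x)/10-2b$. As $d(x,y)\ge1$, this implies $d(x,y)\ge h(x)/30b$. Consequently each of the pairs
\[
(X\setminus L,\,X^c),\qquad(X,\,X^c\setminus L),\qquad(X\setminus L,\,X^c\setminus L)
\]
is separated away from $\mc{P}$, with $\kappa=1/30b$. Write $\simeq$ for equality up to a constant depending on $m$ and $b$. Theorem~\ref{thm:touch} and purity give
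\begin{align*}
S(L\cap X)&\simeq S(X\setminus L)+S(X),\\
S(L\setminus X)&\simeq S(X)+S(X^c\setminus L),\\
S(L)&\simeq S(X\setminus L)+S(X^c\setminus L).
\end{align*}
Hence $2S(X)\simeq I(L\cap X:L\setminus X)$. By the same theorem, the entropy of any subset of $L$ is $\simeq$ the sum of the entropies of its parts in $L_1$ and $L_2$. Therefore
\[
2S(X)\simeq\iota_1(X)+\iota_2(X),\qquad\iota_i(X):=I(L_i\cap X:L_i\setminus X).
\]
By~\eqref{eq:miss},
\[
\iota_1(AB)=\iota_1(B'),\quad\iota_1(AB')=\iota_1(B),\quad\iota_2(AB)=\iota_2(B),\quad\iota_2(AB')=\iota_2(B').
\]
It follows that $I(A:D|B)=S(AB)+S(AB')-S(B)-S(B')\simeq0$.
\end{proof}

The next lemma turns this estimate into a conditional expectation. It holds for any pure state and any set $\Lambda$. We use the universal recovery map of Sutter, Fawzi and Renner~\cite{SFR}: for every density matrix $\rho_{BD}$ there is a channel $\mc{T}$ from $B$ to $BD$ such that every extension $\rho_{ABD}$ of $\rho_{BD}$ satisfies
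\begin{equation}\label{eq:sfr}
\Fid\bigl(\rho_{ABD},(\mathrm{id}\otimes\mc{T})(\rho_{AB})\bigr)\ge e^{-I(A:D|B)/2}.
\end{equation}

\begin{lemma}\label{lem:exp}
Let $A_j\subset V_j$ be finite sets, with $A_j$ increasing to $\mathbb{Z}^2$. Put $B_j=\Lambda\cap(V_j\setminus A_j)$ and $D_j=V_j^c$. If $I(A_j:D_j|B_j)\le\gamma$ for all $j$, then there is a normal conditional expectation $E:\Rh_\Lambda\to\R_\Lambda$ with $E(x)\ge e^{-\gamma}x$ for all $x\ge0$.
\end{lemma}
\begin{proof}
Let $\mc{T}_j$ be the recovery map for $\rho_{B_jD_j}$, and put $A_j'=A_j\cap\Lambda$. Note that
\[
\Rh_\Lambda\subset\alg{A}(V_j\setminus\Lambda)'=\alg{B}(\mc{H}_{A_j'B_jD_j}).
\]
So the adjoint of $\mathrm{id}_{A_j'}\otimes\mc{T}_j$ restricts to a unital completely positive map $\Theta_j:\Rh_\Lambda\to\alg{A}(A_j'B_j)\subset\R_\Lambda$, which is a bimodule map over $\alg{A}(A_j')$. Let $\Theta:\Rh_\Lambda\to\R_\Lambda$ be a limit point of the $\Theta_j$ in the pointwise ultraweak topology. It is unital and positive, and it is a bimodule map over $\alg{A}(\Lambda)$.

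Let $u$ be a local unitary and $\varphi$ the vector state of $u\Omega$. Once $u\in\alg{A}(A_j)$, the states $\varphi$ and $\omega$ agree on $B_jD_j$ and have the same value of $I(A_j:D_j|B_j)$. In particular $I(A_j':D_j|B_j)\le\gamma$ in the state $\varphi$. Let $0\le x\le1$ in $\Rh_\Lambda$. Apply~\eqref{eq:sfr}, and then monotonicity of the fidelity under the measurement $\{x,1-x\}$. Passing to the limit, we obtain
\begin{equation}\label{eq:lower}
e^{-\gamma/2}\le\sqrt{\varphi(\Theta(x))}+\sqrt{\varphi(1-x)}.
\end{equation}
By Kadison's transitivity theorem the vectors $u\Omega$ are dense in the unit sphere. Hence~\eqref{eq:lower} holds for every vector state $\varphi$.

Decompose $\Theta=\Theta_{\mathrm n}+\Theta_{\mathrm s}$ into its normal and singular parts~\cite[\S III.2]{T}. That is, for normal $\varphi$, the functional $\varphi\circ\Theta_{\mathrm n}$ is the normal part of $\varphi\circ\Theta$. Both maps are positive. They are bimodule maps over $\alg{A}(\Lambda)$, because the normal and the singular functionals each form a bimodule. By normality $\Theta_{\mathrm n}$ is a bimodule map over $\R_\Lambda$. So $\Theta_{\mathrm n}(1)$ is central in $\R_\Lambda$, and equals a scalar $\lambda\le1$.

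Let $p\in\Rh_\Lambda$ be a non-zero projection, and $\varphi$ a vector state with $\varphi(p)=1$. Every non-zero projection dominates a non-zero projection on which the singular functional $\varphi\circ\Theta_{\mathrm s}$ vanishes~\cite[Thm.~III.3.8]{T}. By a maximality argument, there are projections $p_\alpha$ increasing to $p$ with $\varphi(\Theta_{\mathrm s}(p_\alpha))=0$. Inserting them in~\eqref{eq:lower} and taking the limit gives $\varphi(\Theta_{\mathrm n}(p))\ge e^{-\gamma}$.

In particular $\lambda>0$, and $E=\lambda^{-1}\Theta_{\mathrm n}$ is a normal conditional expectation with $\norm{E(p)}\ge e^{-\gamma}$ for all non-zero projections $p$. By spectral theory, $\norm{E(y)}\ge e^{-\gamma}\norm{y}$ for all $y\ge0$. Given $x\ge0$ and $\delta>0$, apply this to
\[
y=(E(x)+\delta)^{-1/2}\,x\,(E(x)+\delta)^{-1/2}.
\]
Since $E(y)\le1$, we get $x\le e^\gamma(E(x)+\delta)$. Now let $\delta\to0$.
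\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Take $A_j=\{|z|\le j\}$ and $V_j=\{|z|\le2j\}$. By Lemma~\ref{lem:cmi} these sets satisfy the hypothesis of Lemma~\ref{lem:exp}. The theorem follows, with $C(m,b)=e^{\gamma(m,b)}$.
\end{proof}

The conclusion cannot be improved to index one, even for translation invariant states. The cluster state is regular, and it violates Haag duality for cones with a diagonal edge~\cite{AHD}.

\section{Approximate Haag duality}\label{sec:ahd}
By~\cite[Thm.~2.5]{AHD}, Ogata's approximate Haag duality is equivalent to the condition
\begin{equation}\label{eq:ahd}
\Rh_\Lambda\subset\R_{\Lambda_\varepsilon}\qquad\text{for all cones $\Lambda$ and all small $\varepsilon>0$.}
\end{equation}
We write $\alpha_v$ for the automorphism of $\alg{A}$ given by translation over $v$.

\begin{theorem}\label{thm:ahd}
Let $\mu$ be a Borel probability measure on the state space of $\alg{A}$ that is invariant under a finite index group of translations. Suppose that $\mu$-almost every state is a regular gapped ground state, of an interaction that may depend on the state. Then $\mu$-almost every state satisfies approximate Haag duality.
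\end{theorem}

A periodic state is the case where $\mu$ is a point mass. The idea of the proof is that, in any one state, the expectations of Theorem~\ref{thm:index} preserve $\omega$ more and more accurately as the cone is moved to infinity. Homogeneity then forces them to preserve it exactly. To compare different cones we first make the expectations compatible.

\begin{lemma}\label{lem:compat}
For each cone $\Lambda$ there is a normal conditional expectation $E^+_\Lambda$ of $\Rh_\Lambda$ onto $\Rh_\Lambda\cap\bigcap_{\varepsilon>0}\R_{\Lambda_\varepsilon}$. If $\Lambda'\subset\Lambda$ is a translate of $\Lambda$, then $E^+_\Lambda$ restricts to $E^+_{\Lambda'}$ on $\Rh_{\Lambda'}$.
\end{lemma}
\begin{proof}
For $\Gamma\supset\Lambda$ put $\mc{M}_\Gamma=\Rh_\Lambda\cap\R_\Gamma$. If $G$ is a finite subset of $\Gamma^c$, then $\R_{\Gamma G}\cap\alg{A}(G)'=\R_\Gamma$, so that $\mc{M}_{\Gamma G}=\mc{M}_\Gamma$. Hence $\mc{M}_{\Gamma}\subset\mc{M}_{\Gamma'}$ whenever $\Gamma\setminus\Gamma'$ is finite.

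Let $\Gamma\supset\Lambda$ be a cone and $x\in\Rh_\Lambda$. By the bimodule property, $E_\Gamma(x)$ commutes with $\alg{A}(\Gamma\setminus\Lambda)$. So $E_\Gamma$ restricts to a faithful normal conditional expectation of $\Rh_\Lambda$ onto $\mc{M}_\Gamma$. It is the only one, since $\mc{M}_\Gamma'\cap\Rh_\Lambda=\mathbb{C}$~\cite[\S IX.4]{T}.

An irreducible inclusion of finite index has only finitely many intermediate subfactors~\cite{Wat,L}. By Theorem~\ref{thm:index}, the monotone family $\mc{M}_{\Lambda_\varepsilon}$ is therefore constant for small $\varepsilon>0$. Define $E_\Lambda^+$ as the restriction of $E_{\Lambda_\varepsilon}$ for any such $\varepsilon$.

Up to finite sets, $\Lambda'_{\varepsilon/2}\subset\Lambda_\varepsilon\subset\Lambda'_{2\varepsilon}$. Applying the above to $\Lambda'$, we see that for small $\varepsilon$ the algebra $\Rh_{\Lambda'}\cap\R_{\Lambda_\varepsilon}$ is the range of $E^+_{\Lambda'}$. By uniqueness, $E_{\Lambda_\varepsilon}$ restricts to $E^+_{\Lambda'}$.
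\end{proof}

We also need a consequence of the weak compactness of the unit ball. If $\mc{M}_j$ is a decreasing sequence of von Neumann algebras and $\psi$ is a normal functional, then
\begin{equation}\label{eq:decr}
\lim_j\norm{\psi|_{\mc{M}_j}}=\norm{\psi|_{\bigcap_j\mc{M}_j}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ahd}]
Fix a cone $\Lambda$ and $\varepsilon>0$. Choose a translation $v\neq0$ that preserves $\mu$, with direction so close to the axis of $\Lambda$ that the cones $\Lambda+tv$, $t\in\mathbb{Z}$, are decreasing, have empty intersection and cover the plane.

Let $\omega$ be a regular gapped ground state, extended to $\alg{B}(\mc{H})$ as a vector state. Let $\beta_t$ be the norm of the functional $\omega-\omega\circ E^+_{\Lambda+tv}$ on $\Rh_{\Lambda+tv}$. By Lemma~\ref{lem:compat}, for $t\ge0$ these functionals are restrictions of a single normal functional that vanishes on the identity. The algebras $\Rh_{\Lambda+tv}$ decrease to $\alg{A}'=\mathbb{C}$. So~\eqref{eq:decr} shows that $\beta_t\to0$ as $t\to\infty$.

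Now fix finitely many local observables $a_i,b_i$. For any state $\omega$, consider the functional $\psi(x)=\sum_i\omega(a_ixb_i)$ on $\alg{A}$ and put
\[
f(\omega)=\max\Bigl\{0,\ \inf_{G}\norm{\psi|_{\alg{A}(G^c)}}-\norm{\psi|_{\alg{A}(\Lambda_\varepsilon)}}\Bigr\},
\]
where $G$ runs over the finite subsets of $\Lambda^c$. This is a bounded Borel function of $\omega$. If $\omega$ is pure, then by Kaplansky's density theorem and~\eqref{eq:decr}, the two terms in the difference are the norms of the normal extension of $\psi$ on $\Rh_\Lambda$ and on $\R_{\Lambda_\varepsilon}$.

Choose $s\in\mathbb{N}$ such that all $a_i,b_i$ are localized in $\Lambda-sv$. Let $\omega$ again be a regular gapped ground state, and let $x$ be a contraction in $\Rh_{\Lambda+tv}$. Then $y=E^+_{\Lambda+tv}(x)$ is a contraction in $\R_{\Lambda_\varepsilon+tv}$. By Lemma~\ref{lem:compat} and the bimodule property, $E^+_{\Lambda+(t-s)v}$ maps $\alpha_{tv}(a_i)\,x\,\alpha_{tv}(b_i)$ to $\alpha_{tv}(a_i)\,y\,\alpha_{tv}(b_i)$. Comparing the values of $\omega$ on these two operators gives
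\[
f(\omega\circ\alpha_{tv})\le\beta_{t-s}\sum_i\norm{a_i}\norm{b_i}\longrightarrow0\qquad(t\to\infty).
\]
By invariance of $\mu$ and dominated convergence, $\int f\,d\mu=0$. Thus $f=0$ almost surely.

Let the $a_i,b_i$ range over a countable dense set of local observables. The corresponding functionals $\psi$ are norm dense in the predual of $\alg{B}(\mc{H})$. So almost surely $\norm{\psi|_{\Rh_\Lambda}}\le\norm{\psi|_{\R_{\Lambda_\varepsilon}}}$ for all normal $\psi$, and $\Rh_\Lambda\subset\R_{\Lambda_\varepsilon}$ by the Hahn--Banach theorem.

Almost surely this holds simultaneously for all rational $\varepsilon$ and all cones with rational apex and angles. Given an arbitrary cone $\Lambda$ and $\varepsilon>0$, choose such a cone $\Gamma\supset\Lambda$ and a rational $\delta>0$ for which $G=\Gamma_\delta\setminus\Lambda_\varepsilon$ contains only finitely many sites. Then $\Rh_\Lambda\subset\R_{\Lambda_\varepsilon G}\cap\alg{A}(G)'=\R_{\Lambda_\varepsilon}$, which is~\eqref{eq:ahd}.
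\end{proof}

Ogata's construction of a braided $C^*$-tensor category of sectors~\cite{O22} therefore applies to almost every state of such a family. By~\cite[Thm.~2.5]{AHD}, these states also satisfy exact Haag duality for all but countably many cones with a given apex and axis.

\section{Distal split property}\label{sec:split}
We return to a single state, without any homogeneity. For cones $\Lambda_1\subset\Lambda_2$, write $\Lambda_1\Subset\Lambda_2$ if $(\Lambda_1)_\varepsilon\setminus\Lambda_2$ is bounded for some $\varepsilon>0$.

Finite mutual information leads to a Type~I factor between $\R_{\Lambda_1}$ and $\R_{\Lambda_2^c}'$. One would normally invoke Haag duality to replace the latter algebra by $\R_{\Lambda_2}$. We show that the conditional expectation of Theorem~\ref{thm:index} is enough for this. We use the following lemma, which goes back to D'Antoni and Longo~\cite{DL}.

\begin{lemma}\label{lem:dl}
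Let $\mc{M}_1,\mc{M}_2$ be commuting factors on a separable Hilbert space, and suppose that $a\otimes b\mapsto ab$ extends to a normal representation of $\mc{M}_1\overline\otimes\mc{M}_2$. Then there is a Type~I factor between $\mc{M}_1$ and $\mc{M}_2'$.
\end{lemma}
\begin{proof}
Let $\pi_i$ be a normal representation of $\mc{M}_i$ of infinite multiplicity on a separable space. The given representation is equivalent to the restriction of $\pi_1\otimes\pi_2$ to the range of a projection $e$ in the factor $\pi_1(\mc{M}_1)'\overline\otimes\pi_2(\mc{M}_2)'$. This projection is equivalent to a product $e_1\otimes e_2$. In Type~III all non-zero projections are equivalent, and in the semi-finite case product projections attain every value that the trace takes on projections. So the representation is a spatial tensor product of representations of $\mc{M}_1$ and $\mc{M}_2$. The bounded operators on the first tensor factor form the required algebra.
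\end{proof}

\begin{theorem}\label{thm:split}
Let $\omega$ be a regular gapped ground state and let $\Lambda_1\Subset\Lambda_2$ be cones. Then there is a Type~I factor $\mc{N}$ with $\R_{\Lambda_1}\subset\mc{N}\subset\R_{\Lambda_2}$.
\end{theorem}
\begin{proof}
The sets $X=\Lambda_1$ and $Y=\Lambda_2^c$ are $\kappa$-separated away from the origin for some $\kappa>0$. By Theorem~\ref{thm:touch}, $I(X:Y)<\infty$. Applying~\eqref{eq:fid} to finite subsets shows that the states $\omega$ and $\omega|_{\alg{A}(X)}\otimes\omega|_{\alg{A}(Y)}$ of $\alg{A}(XY)$ are at distance at most $2(1-e^{-I(X:Y)})^{1/2}<2$. They are therefore not disjoint, and being factor states they are quasi-equivalent. This means that the product map extends normally to $\R_X\overline\otimes\R_Y$. Lemma~\ref{lem:dl} gives a Type~I factor $\mc{N}_0$ with
\[
\R_{\Lambda_1}\subset\mc{N}_0\subset\Rh_{\Lambda_2}.
\]

Let $E_{\Lambda_2}=V^*\varrho(\cdot)V$ be a minimal Stinespring dilation, where $\varrho$ is a normal representation of $\Rh_{\Lambda_2}$ and $V$ is an isometry. By Arveson's commutant lifting theorem~\cite[Thm.~1.3.1]{A}, there is a normal representation $\varrho'$ of $\R_{\Lambda_2}'$ that commutes with $\varrho$ and satisfies $\varrho'(y)V=Vy$.

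The Type~I factor $\varrho(\mc{N}_0)$ contains $\varrho(\R_{\Lambda_1})$ and commutes with $\varrho'$. Hence $a\otimes y\mapsto\varrho(a)\varrho'(y)$ extends normally to $\R_{\Lambda_1}\overline\otimes\R_{\Lambda_2}'$. The same is then true of
\[
a\otimes y\mapsto V^*\varrho(a)\varrho'(y)V=E_{\Lambda_2}(a)\,y=ay.
\]
A second application of Lemma~\ref{lem:dl}, now to $\R_{\Lambda_1}$ and $\R_{\Lambda_2}'$, gives $\mc{N}$.
\end{proof}

\end{document}
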